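\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{rema}[lema]{Remark}
\newtheorem{exam}[lema]{Example}
\newtheorem{problem}[lema]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title[Zero-cycles of Laurent polynomials]{The tangential center problem on zero-cycles of Laurent polynomials and the trigonometric moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a Laurent polynomial $f$ and a zero-cycle $\sum n_iz_i(t)$ in its fibers, the tangential center problem asks for all Laurent polynomials $g$ with $\sum n_ig(z_i(t))\equiv0$. Its solution was known for polynomials.

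We solve it for every cycle when $f$ is not a function of $z^d$, $d>1$, with no hypothesis on critical values. The answer depends only on the decompositions of $f$, unless $f$ has an exceptional right factor. Such a factor is either indecomposable with monodromy of rank three, or one of two explicit functions of degrees $16$ and $24$. It contributes one further mechanism.

As a consequence we solve the Laurent polynomial moment problem for every $f$. For real trigonometric polynomials there are no exceptions, which proves a conjecture of \'Alvarez, Bravo and Christopher.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's center-focus problem asks when a singular point of a planar polynomial vector field is surrounded by closed orbits. For a perturbation of an integrable system, the first obstruction to keeping the orbits closed is an abelian integral. Deciding when it vanishes identically is the \emph{tangential center problem}. In several important families this becomes a question about algebraic functions. Put $\cL=\C[z,z^{-1}]$.

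\begin{problem}\label{tang}{\bf Tangential center problem on zero-cycles.}
Let $f\in\cL$, let $z_i(t)$ be the roots of $f(z)=t$, and let $C(t)=\sum n_iz_i(t)$, with $n_i\in\Z$ and $\sum n_i=0$. Find all $g\in\cL$ such that $\int_Cg:=\sum n_ig(z_i(t))\equiv0$.
\end{problem}

For polynomials $f,g$, simple cycles were treated in \cite{CM} and totally unbalanced cycles in \cite{ABM1}. \'Alvarez, Bravo and Marde\v si\'c \cite{ABM2} treated all cycles by induction on the composition factors of $f$, assuming that the critical values of these factors do not merge. Gavrilov and Pakovich \cite{GP} solved the polynomial case without that assumption, using a theorem of Pakovich and Muzychuk \cite{PM} on groups containing a full cycle. The infinitesimal version for polynomials was solved in \cite{ABCM}.

Planar centers, however, lead to Abel equations with \emph{trigonometric} coefficients, and the first-order center condition for those equations is the following problem.

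\begin{problem}\label{mom}{\bf Moment problem.}
Let $f\in\cL$ have poles at both $0$ and $\infty$. Find all $g\in\cL$ such that $\oint_{|z|=1}f^j\,dg=0$ for all $j\ge0$.
\end{problem}

This is Problem \ref{tang} for one particular cycle. Now the monodromy at infinity has two cycles, and the theorem of \cite{PM} no longer applies. Pakovich \cite{P} settled the case of $2$-transitive monodromy. Pakovich, Pech and Zvonkin \cite{PPZ} found a function of degree $10$ with solutions not explained by composition. The closest work to ours is that of \'Alvarez, Bravo and Christopher \cite{ABC}. They examined all monodromy groups of degree at most $30$ by computer, and constructed further examples of degrees $9$, $10$ and $16$. They conjectured that for \emph{real} trigonometric polynomials all solutions come from decompositions of $f$, and proved it when the trigonometric degree is prime or at most $15$.

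Theorem \ref{A} below solves Problem \ref{tang} for all cycles when $f$ is not a function of $z^d$, $d>1$. It contains the polynomial case, merging or not. Theorem \ref{B} solves Problem \ref{mom} with no hypothesis on $f$, and proves the conjecture. Theorem \ref{C} is the induction step for an inner factor $z^d$. One case of Problem \ref{tang} remains open: general cycles of $L(z^e)$, where $e>1$ divides $(n+m)/\gcd(n,m)$ and $n,m$ are the pole orders of $L$.

We use M\"uller's classification \cite{M} of the primitive groups containing an element with two cycles, and hence the classification of finite simple groups. The main task is to pass from primitive to imprimitive groups. We do so through the action on a minimal block system, a standard device used for polynomials and circulant groups in \cite{ABM2,BKN,MP}, and through the Schur ring method of Schur and Wielandt \cite{W}.

\section{Main results}

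Let $f\in\cL$ have poles of orders $n\ge1$ at $\infty$ and $m\ge1$ at $0$. Let $\Omega$ be a fiber over a large value $t$, and $G$ the monodromy group. The loop around infinity gives $\sigma\in G$ with two cycles $\Omega_\infty$, $\Omega_0$, of lengths $n,m$.

The chains form the $G$-module $V=\Q^\Omega$, with its standard scalar product. Let $W$ be the submodule generated by the cycle
\[
v=m\sum_{z\in\Omega_\infty}z-n\sum_{z\in\Omega_0}z.
\]
The orthogonal projection $\pi_U$ onto a submodule $U$ commutes with $G$. Applied to the values of $g\in\cL$ on each fiber, it therefore gives a function $\pi_Ug\in\cL$.

We call $f$ \emph{reduced} if it is not a function of $z^d$ for any $d>1$. Let $\cH(f)$ be the set of $h\in\cL$ such that $f=P\circ h$ for a polynomial $P$, taken up to affine changes of $h$. It includes $f$. We use the following submodules.
\begin{itemize}
\item $V_h$ consists of the chains that are constant on the fibers of $h$.
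\item $U_h\subset V_h$ is the orthogonal complement of all $V_{h'}$ with $h'$ a polynomial of degree $>1$ in $h$.
\item $N=(\sum_{h\in\cH(f)}V_h)^\perp$.
\end{itemize}
Finally, put
\begin{align*}
h_1&=(1+\sqrt2)z^2+2\sqrt2\,z+2+2\sqrt2\,z^{-1}+(1-\sqrt2)z^{-2},\\
h_2&=(3+2\sqrt3)z^2+2\sqrt6\,z+6+2\sqrt6\,z^{-1}+(3-2\sqrt3)z^{-2}.
\end{align*}

\begin{defi}
A function $h\in\cH(f)$ is \emph{exceptional} in the following two cases.
\begin{itemize}
\item[(E1)] It is indecomposable and its monodromy group is not $2$-transitive.
\item[(E2)] Up to an affine change of $h$ and a substitution $z\mapsto\kappa z^{\pm1}$, it is $f_{16}=h_1^3(h_1-8)$ or $f_{24}=h_2^4(h_2-18)^2$.
\end{itemize}
\end{defi}

In case (E1) the group has rank three and $\deg h$ is $10$ or a square; see \cite{M}, where these groups are listed.

\begin{bigtheo}\label{A}
Let $f$ be reduced. If $\cH(f)$ has no exceptional element, then $N=W$. Otherwise $N=W\oplus W'$ with $W'\neq0$.

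The modules $U_h$ $(h\in\cH(f))$, $W$, and $W'$ when present, are irreducible over $\Q$ and pairwise non-isomorphic, and their sum is $V$. For $C\in V$ and $g\in\cL$, one has $\int_Cg\equiv0$ if and only if $\pi_Ug=0$ for each of these modules $U$ such that $\pi_UC\ne0$.
\end{bigtheo}

\begin{rema}\label{explicit}
The projections are explicit. If $e_h$ denotes averaging over the fibers of $h$, then $\pi_{U_h}=e_h\prod_{h'}(1-e_{h'})$, with $h'$ as above, and $\pi_N=\prod_h(1-e_h)$. The modules $U_h$ carry the polynomial theory of \cite{PM,GP}.

For exceptional $h$, the modules $W$ and $W'$ are the eigenspaces in $N$ of an operator $T$. We describe it together with a space $Z(h)\subset\cL$.

In case (E1), fix a non-diagonal component $\Gamma$ of $h(z)=h(w)$, and put $Tg(z)=\sum_{(z,w)\in\Gamma}g(w)$. On the cycles of $h$ this operator has two eigenvalues. Let $\theta'$ be the one that does not belong to the cycle $v$ of $h$, and set $Z(h)=\ker(T-\theta')$.

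In case (E2), let $z_1,\dots,z_4$ be a fiber of $h_i$, let $a$ be the leading coefficient of $h_i$, and put $\nu=az_1z_2$. Then $g(z_1)+g(z_2)-g(z_3)-g(z_4)$ is a rational function of $\nu$. The operator $T$ is induced by $\nu\mapsto-\nu$, and $Z(h)$ consists of those $g$ for which this function is odd.
\end{rema}

\begin{bigtheo}\label{B}
Let $f=L(z^d)$ with $L$ reduced and $d\ge1$. Write $g=g_0+g_1(z^d)$, where no exponent of $g_0$ is divisible by $d$.
\begin{enumerate}
\item If $\cH(L)$ has no exceptional element, then $g$ solves Problem \ref{mom} if and only if $g_1\in\sum_{h\in\cH(L)}\C[h]$.
\item If $h_0\in\cH(L)$ is exceptional, the condition is $g_1\in\sum_{h\in\cH(L)}\C[h]+Z(h_0)$, and the last summand cannot be omitted.
\item If $f$ is real on $|z|=1$, then case (1) holds, and all $h\in\cH(L)$ can be chosen real on $|z|=1$.
\end{enumerate}
\end{bigtheo}

For general cycles of $f=L(z^d)$ and $j\in\Z/d$, let $g_{[j]}$ be the part of $g$ with exponents congruent to $j$. Put $C_{[j]}=\frac1d\sum_{\zeta^d=1}\zeta^{-j}\,\zeta_*C$, where $\zeta_*$ multiplies the points of a chain by $\zeta$. Then $\int_{C_{[j]}}g=\int_Cg_{[j]}$.

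\begin{bigtheo}\label{C}
Let $f=L(z^d)$ with $L$ reduced, and let $\ell=(n+m)/\gcd(n,m)$. Then $\int_Cg\equiv0$ if and only if the following conditions hold.
\begin{enumerate}
\item $\int_C\sum_{\ell j=0}g_{[j]}\equiv0$.
\item If $f$ has no symmetry $\iota(z)=\kappa/z$, then $C_{[j]}=0$ or $g_{[j]}=0$ whenever $\ell j\ne0$ in $\Z/d$. If $f\circ\iota=f$, then for these $j$ one has, as tensors over $\C$,
\[
C_{[j]}\otimes g_{[j]}+\iota_*C_{[-j]}\otimes(g_{[-j]}\circ\iota)=0.
\]
\end{enumerate}
\end{bigtheo}

Condition (1) is Problem \ref{tang} for $L(z^e)$, $e=\gcd(d,\ell)$, and the projected cycle. When $e=1$, Theorem \ref{A} solves it.

\begin{exam}
Let $z=e^{i\theta}$, $h=\sin\theta\,(\cos\theta+2)$ and $f=h^2$. Then $\cH(f)=\{f,h,\cos\theta\}$, and the summands of $V$ have dimensions $1,1,3,3$. The solutions of Problem \ref{mom} are the sums of a polynomial in $h$ and a polynomial in $\cos\theta$.
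\end{exam}

\begin{exam}
Write $h_i=az^2+bz+c+bz^{-1}+a'z^{-2}$ and take $g=az+a'z^{-1}$. Vi\`ete's formulas give
\[
g(z_1)+g(z_2)-g(z_3)-g(z_4)=\frac{2b(a'-a)}{aa'/\nu-\nu},
\]
which is odd in $\nu$. So $g$ solves Problem \ref{mom} for $f_{16}$ when $i=1$, and for $f_{24}$ when $i=2$.
\end{exam}

\begin{rema}
Up to degree $30$, Theorem \ref{A} allows exceptions only in degrees $9,10,16,18,20,24,25,27,30$. These are exactly the degrees in the table of \cite{ABC}. We compare degrees only: that table counts three groups in degree $24$, whereas the genus argument of Section \ref{four} leaves a single function. We have not compared $f_{16}$ with the example of degree $16$ in \cite{ABC}.
\end{rema}

\section{Structure of the space of solutions}

A submodule $U$ of a permutation module \emph{separates points} if the projections of the points to $U$ are pairwise distinct.

\begin{lema}\label{blocks}
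Let $f$ be reduced.
\begin{enumerate}
\item The block systems of $G$ with blocks of size $>1$ correspond to $\cH(f)$. Each of their blocks meets both cycles of $\sigma$, and $\sigma$ permutes the blocks cyclically.
\item Distinct systems have distinct numbers of blocks.
\item Every non-zero submodule of $N$ separates points.
\end{enumerate}
\end{lema}

\begin{proof}
Statement (1) is standard \cite[\S2]{ABC}: blocks contained in a cycle of $\sigma$ correspond to inner factors $z^d$.

Suppose two distinct systems have $k$ blocks each. Their common refinement consists of the orbits of $\sigma^k$, so $\sigma^k=1$ by (1). Each system therefore consists of pairs, and defines an involution that commutes with $G$ and exchanges the two cycles. The orbits of the product of these involutions are blocks inside the cycles. The product is thus trivial, a contradiction.

For (3), the classes of points with equal projection to $U$ form a block system. If they are not singletons, then $U\subset V_h$ for some $h$.
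\end{proof}

\begin{lema}\label{W}
The module $W$ is absolutely irreducible, and it is the only non-trivial constituent of $V$ with a non-zero $\sigma$-fixed vector. A function $g$ solves Problem \ref{mom} if and only if $\pi_Wg=0$. If $f$ is reduced, then $W\subset N$.
\end{lema}

\begin{proof}
The $\sigma$-fixed vectors of coordinate sum zero are the multiples of $v$. So in any decomposition of the complex cycles into irreducible modules, exactly one summand has a fixed vector, and that summand is generated by $v$.

The moments vanish if and only if $\int_vg\equiv0$ \cite[Prop.~3.1]{ABC}. By analytic continuation this means $\pi_Wg=0$. Finally, the coefficients of $v$ sum to zero on every block that meets both cycles, so $v\in N$.
\end{proof}

The first assertion of Lemma \ref{W} holds, with the same proof, for any transitive group containing an element with two cycles.

\begin{lema}\label{solutions}
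Suppose $V$ is a sum of pairwise non-isomorphic irreducible modules $U$. Then $\int_Cg\equiv0$ if and only if $\pi_Ug=0$ whenever $\pi_UC\neq0$.
\end{lema}

\begin{proof}
By analytic continuation, $\int_Cg\equiv0$ means that the vector of values of $g$ is orthogonal to the module generated by $C$. That module is the sum of the $U$ with $\pi_UC\ne0$.
\end{proof}

\section{Solution for polynomials and for blocks of size two}

Part (1) of the next lemma is due to Muzychuk and Pakovich \cite{Mu,PM}. The proof below gives both parts at once.

\begin{lema}\label{schur}
Let a finite group act on a finite set $X$.
\begin{enumerate}
\item If some element is a full cycle, then at most one irreducible submodule of $\Q^X$ separates points.
\item Let $\iota$ be a fixed-point-free involution commuting with the group, and let some element $\rho$ be transitive on $X/\iota$. Then at most one irreducible submodule on which $\iota=-1$ separates points.
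\end{enumerate}
\end{lema}

\begin{proof}
In case (2) adjoin $\iota$ to the group. In both cases there is a regular abelian subgroup $A$. It is cyclic, or else $A=\langle\rho\rangle\times\langle\iota\rangle$. In the latter case the dual group is $\hat A=B\oplus\langle\epsilon\rangle$, where $B$ is the cyclic group of characters trivial on $\iota$, and $\epsilon$ has order two.

Each complexified submodule is spanned by characters of $A$. The irreducible $\Q$-submodules therefore partition $\hat A$ into \emph{basic sets}. Each basic set is stable under multiplication by integers prime to $|A|$, and $\{0\}$ is one of them. A submodule separates points exactly when its basic set generates $\hat A$.

Let $\cS$ be the space of functions on $\hat A$ that are constant on basic sets. These are the Fourier transforms of equivariant matrices which, in addition, are invariant under the above multiplications. Entrywise products of equivariant matrices are equivariant, so $\cS$ is closed under convolution.

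Call a union of basic sets an $\cS$-set. The subgroup generated by an $\cS$-set $S$, and its stabilizer under translations, are $\cS$-sets: they are a support of a convolution power and a level set of $1_S*1_S$, respectively. In the non-cyclic case $B$ is an $\cS$-set.

We prove, for every partition with these properties, that two basic sets $S_1,S_2$ which generate $\hat A$ are equal, assuming in the non-cyclic case that they are disjoint from $B$. We use induction on $|\hat A|$.

Suppose $\hat A$ is a $2$-group. Then each $S_i$ contains a generator of $\hat A$ or, in the non-cyclic case, an element $\epsilon+b$ with $b$ a generator of $B$. Such elements are odd multiples of one another, so $S_1=S_2$.

Otherwise, let $\Pi$ be the unique subgroup of some odd prime order $p$, and let $\Theta$ be the smallest $\cS$-subgroup containing it. Let $S$ be one of the $S_i$. If $s\in S$ has order divisible by $p^2$, then $s+\Pi\subset S$. If $y$ has order prime to $p$, then $S\cap(y+\Pi)$ has $0$, $1$, $p-1$ or $p$ elements. Let $E$ be the set of those $y$ for which it has $1$ or $p-1$ elements.

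Modulo $p$, the $p$-th convolution power of $1_S$ is the function $x\mapsto\#\{s\in S:ps=x\}$. Its support is $pE=E$, so $E$ is an $\cS$-set. The $\cS$-subgroup $\langle E\rangle$ has order prime to $p$. It is therefore proper, and disjoint from both $S_1$ and $S_2$. Now $S+\Pi=S\cup E$ is a $\Pi$-invariant $\cS$-set, hence is $\Theta$-invariant. Thus
\[
S+\Theta=S\cup E.
\]
The images of the basic sets form a partition of $\hat A/\Theta$ with the same properties; note that $\Theta\subset B$ in the non-cyclic case. By induction $S_1+\Theta=S_2+\Theta$. Since $S_1$ misses the set $E$ attached to $S_2$, we get $S_1=S_2$.
\end{proof}

\begin{prop}\label{two}
Let $f$ be reduced. The modules $U_h$ are irreducible and pairwise non-isomorphic. If $G$ has blocks of size two, then $N=W$.
\end{prop}

\begin{proof}
Let $f=P\circ h$. Every non-zero submodule of $U_h$ separates the points of a fiber of $P$, so $U_h$ is irreducible by Lemma \ref{schur}(1). It contains the faithful characters of $\Z/\deg P$, so $\sigma$ has order $\deg P$ on it. These orders are distinct by Lemma \ref{blocks}(2).

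Blocks of size two give an involution $\iota$ commuting with $G$ and acting as $-1$ on $N$. Apply Lemmas \ref{blocks}(3) and \ref{schur}(2).
\end{proof}

\section{Monodromy group of imprimitive Laurent polynomials}

Let $f$ be reduced. Fix a minimal block system $\Delta_i=\sigma^i\Delta_0$, $i\in\Z/k$, with blocks of size $s\ge3$; we allow $k=1$. Let $h_\Delta$ be the corresponding right factor, and let $H$ be its monodromy group, acting primitively on $\Delta_0$.

The element $\tau=\sigma^k$ has two cycles on each block. Let $K$ be its normal closure in $G$. Then $K$ fixes every block, and the group $\bar K$ that it induces on $\Delta_0$ is the normal closure of $\tau$ in $H$. In this section we exclude the case where $\tau$ has cycle type $(2,2)$ on $\Delta_0$.

Let $Y_i$ be the space of cycles supported on $\Delta_i$, and put $Y=\bigoplus Y_i$, so that $N\subset Y$. We use Clifford's correspondence in the following form. Suppose $G$ permutes transitively the summands of a decomposition of $Y$, and distinct summands have no common $K$-constituent. Then the submodules of $Y$ correspond to the submodules of one summand under its stabilizer.

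We need the following part of \cite[Theorem 3.3]{M} and its corollary.

\begin{theo}[M\"uller]\label{muller}
A primitive group $H$ of degree $s\ge3$ containing an element with exactly two cycles has rank at most $3$. Rank $3$ occurs only if $s$ is $10$ or a square. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $H=A\rtimes H_0$ is affine, with $s=p^u$. Either $H_0$ has a non-trivial normal subgroup of order prime to $p$; or $H_0=GL_u(2)$; or $s=16$ and $H_0\cong A_7$; or $s=16$, $H_0\cong S_5,A_6,S_6$, and the cycle lengths are $(8,8)$ or $(4,12)$.
\item[(b)] $H$ has product action of degree $r^2$, $r\ge5$, with socle $S\times S$, where $S=A_r$, or $S=PSL_2(p)$ and $r=p+1$.
\item[(c)] The socle of $H$ is simple and primitive. It is $A_s$; $A_5$ with $s=10$; $PSL_2(q)$ on the projective line; $M_{11}$ or $M_{12}$ with $s=12$; $M_{22}$ or $M_{24}$ in the natural action; or $PSL_u(q)$, $u\ge3$, on projective space. In the last case either $q$ is odd and the two cycles have equal length, or $(u,q)=(3,4)$ and their lengths are $7$ and $14$.
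\end{itemize}
\end{theo}

\begin{prop}\label{link}
If $Y_0$ and $Y_j$ have a common $K$-constituent and $j\ne0$, then $\Delta_0\cong\Delta_j$ as $K$-sets, and $\bar K$ is $2$-transitive.
\end{prop}

\begin{proof}
\emph{Step 1: isomorphic blocks.} The group $\bar K$ is not regular, since otherwise $\tau$ would be a translation with two cycles, of type $(2,2)$. As $H$ is primitive, distinct points of a block have distinct stabilizers in $K$.

Let $I=\{i:\Delta_i\cong\Delta_0\}$, a subgroup of $\Z/k$. Then $\bigcup_{i\in I}\Delta_i$ is identified with $\Delta_0\times I$, where the sets $\{x\}\times I$ are classes of points with equal stabilizer in $K$. These classes are blocks of $G$.

Suppose $I\ne0$. By Lemma \ref{blocks}(1), $\sigma$ permutes these blocks cyclically. Hence $\sigma^{k/|I|}$ induces a full cycle $\beta$ on $\Delta_0$, which normalizes $\bar K$ and has $\tau$ as a power. In particular, the two cycles of $\tau$ have equal length.

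Suppose moreover that $\bar K$ is primitive. Since $s$ is even, $\langle\bar K,\beta\rangle$ is $2$-transitive by Schur's theorem \cite[Th.~25.3]{W}. This group preserves the absolutely irreducible $\bar K$-submodule of $Y_0$ given by Lemma \ref{W}. That submodule is therefore $Y_0$, and $\bar K$ is $2$-transitive.

It remains to prove that $\Delta_0\cong\Delta_j$ if $\bar K$ is primitive, and to reach a contradiction if it is not.

\emph{Step 2: $\bar K$ is imprimitive.} We first show that $\Delta_0=R\times R'$, with $|R|=|R'|=r\ge3$, where $\bar K$ preserves both factors and $H$ exchanges them. We also show that $\tau$ is an $r$-cycle on $R$ and has two cycles, of lengths prime to $r$, on $R'$. We use repeatedly that the product of an $r$-cycle and an $l$-cycle has $\gcd(r,l)$ cycles.

Case (c) cannot occur for $H$, because $\bar K$ contains the socle. In case (b), an element exchanging the factors has a square with at least $r\ge5$ cycles. So $\tau$, and hence $\bar K$, preserves the factors, and the claim follows by counting cycles. In particular $\bar K$ is never primitive of type (b).

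In case (a), Clifford's theorem splits $A$ into at least two irreducible $\bar K$-modules of the same order $r$, and $\bar K$ acts on their product. If $r=2$, then $\tau$ is a translation, which is excluded. So $r\ge3$, and counting cycles leaves exactly two factors, with the stated cycle types. On $R'$ the element $\tau$ has order prime to $p$, hence a fixed point, and its linear part has order $r-1$. On $R$ it is a full cycle, so $r=p$ or $r=4$. The two modules are thus non-isomorphic, and $H$ exchanges them. The group induced on either factor is $AGL_1(p)$ or $S_4$.

Write $\Delta_i=R_i\times R_i'$. Call two of these $2k$ factors \emph{related} if $K$ has the same kernel on them. This is a $G$-invariant equivalence on a transitive $G$-set. No $R_i$ is related to an $R'_l$, because $\tau$ has different orders on them. The classes have equal size, so in both families they are the cosets of one subgroup $J\subset\Z/k$.

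Related factors $R_i$ are isomorphic $K$-sets. Indeed, every automorphism of the group induced on $R_0$ preserves the class of point stabilizers, except for the outer automorphisms when the socle is $A_6$, and those do not preserve the $6$-cycle $\tau$. By transitivity of $G$, related factors $R_i'$ are isomorphic too. Hence $J\subset I$. The cycles of $\tau$ on $\Delta_0$ have unequal lengths, so $I=0$ by Step 1. Thus no two distinct factors are related.

Let $K'$ be the normal closure of $\tau^r$ in $K$. It acts trivially on each $R_i$ and $2$-transitively on each $R_i'$. Let $D_i,D_i'$ be the modules of cycles on $R_i,R_i'$. Then
\[
Y_i=D_i\oplus(\Q^{R_i}\otimes D_i').
\]
The first summand is $K$-irreducible and fixed by $K'$. The second is a multiple of the irreducible $K'$-module $D_i'$. A common constituent of $Y_0$ and $Y_j$ therefore gives $D_0\cong D_j$ over $K$, or $D_0'\cong D_j'$ over $K'$.

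In the first case $R_0$ and $R_j$ are related. In the second, $K'$ has the same kernel $K''$ on $R'_0$ and $R'_j$. The kernel of $K$ on each of them is the centralizer of $K'/K''$, since a $2$-transitive group of degree at least $3$ has trivial centralizer. So $R'_0$ and $R'_j$ are related. Both cases are impossible.

\emph{Step 3: $\bar K$ is primitive.} Now $\bar K$ acts faithfully on every constituent of $Y_0$. Hence $j$ lies in the subgroup $J$ of indices $i$ such that $K$ has the same kernel on $\Delta_i$ and $\Delta_0$. The element $\sigma^{k/|J|}$ induces an automorphism $\alpha$ of $\bar K$, and $\alpha^{|J|}$ is conjugation by $\tau$. The action on $\Delta_j$ is the twist of the action on $\Delta_0$ by a power of $\alpha$. We are done if $\alpha$ preserves the class of point stabilizers, so assume it does not.

Apply Theorem \ref{muller} to $\bar K$. In case (a), write $\bar K=A\rtimes K_0$. The classes of complements to $A$ are counted by $H^1(K_0,A)$. This group vanishes if $K_0$ has a non-trivial normal subgroup of order prime to $p$, if $K_0=GL_u(2)$ with $u\ne3$, or if $K_0=A_7$ (whose $4$-dimensional modules lie outside the principal $2$-block). It has order at most $2$ for $S_5,A_6,S_6$; see \cite{Be,JP}. In case (c), only $A_6$ on six points, $M_{12}$, and $PSL_u(q)$ with $u\ge3$ have automorphisms moving the class. Three possibilities remain.

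(i) $s\in\{6,8,12\}$. Both actions are $2$-transitive, with the same character. So each of the two orbits on $\Delta_0\times\Delta_j$ is a symmetric design, and its block size $\kappa$ satisfies $(s-1)\mid\kappa(\kappa-1)$. Since $s-1$ is prime, one orbit is a bijection, and $\Delta_0\cong\Delta_j$.

(ii) $s=16$, and $\alpha$ exchanges two classes of complements. Then $|J|$ is even. The $32$ complements form an affine space over $\mathbb F_2$ on which $\alpha$ acts affinely. So $\tau$, of order $8$ or $12$, is a square in $AGL_5(2)\subset GL_6(2)$. But $GL_6(2)$ has no element of order $16$. It has none of order $24$ either, since an element of order $8$ has a Jordan block of size at least $5$, and so its centralizer is a $2$-group.

(iii) $\alpha$ is induced by a correlation of projective space, in characteristic $p$. Again $|J|$ is even, so all $\alpha\tau^i$ are correlations commuting with $\tau$. Let $\kappa=(q^{u-1}-1)/(q-1)$ be the number of hyperplanes through a point.

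We use the classical count of absolute points. For a correlation $\gamma$, the matrix of the relation $x\in\gamma(y)$ has eigenvalues $\kappa$ and $q^{(u-2)/2}$ times roots of unity. Taking the trace, the number of points with $x\in\gamma(x)$ is $1$ modulo $p$.

For $\gamma=\alpha\tau^i$ these points form a $\tau$-invariant set. If $q$ is odd, then $s/2\not\equiv1\pmod p$, so this set is everything. If $(u,q)=(3,4)$, it contains the cycle of length $7$. Thus some point $x$ lies on all the hyperplanes $\alpha\tau^i(x)$, which number $s/2$ or $7$ respectively. This exceeds $\kappa$, a contradiction.
\end{proof}

\begin{prop}\label{large}
If $H$ is $2$-transitive, then $N=W$. Otherwise $N=Y=W\oplus W'$, where $W$ and $W'$ are irreducible and are induced from the two constituents of the $H$-module $Y_0$.
\end{prop}

\begin{proof}
Suppose first that $\bar K$ is $2$-transitive, and let $I$ be as in Step 1. By Proposition \ref{link}, Clifford's correspondence applies to the summand $\bigoplus_{i\in I}Y_i=Y_0\otimes\Q^I$. The group $K$ is absolutely irreducible on $Y_0$ and trivial on $\Q^I$. So the irreducible submodules of $Y$ are induced from the modules $Y_0\otimes U$, with $U\subset\Q^I$ irreducible under the stabilizer of $I$.

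Such a submodule separates the points of $\Omega$ only if $U$ separates those of $I$. A power of $\sigma$ is a full cycle on $I$. By Lemmas \ref{schur}(1) and \ref{blocks}(3), $N$ is irreducible.

If $\bar K$ is not $2$-transitive, the $Y_i$ have no common $K$-constituents. The submodules of $Y$ then correspond to the $H$-submodules of $Y_0$. If $H$ is $2$-transitive, $Y$ is irreducible. If $H$ has rank three, then $Y_0\otimes\C$ has two constituents. One is given by Lemma \ref{W}, so both are rational.

Finally, a block of another minimal system would meet each $\Delta_i$ in at most one point. Its points would have equal stabilizers in $K$, contradicting $I=0$. So the minimal system is unique, and $N=Y$.
\end{proof}

\section{Blocks of size four}\label{four}

Keep the above notation, but let $\tau$ have type $(2,2)$ on $\Delta_0$. Then $n=m=2k$, the group $H$ is $A_4$ or $S_4$, and $\bar K$ is the Klein group.

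\begin{prop}\label{sporadic}
The module $N$ is reducible if and only if some polynomial in $h_\Delta$ is an element of $\cH(f)$ of type (E2), with $h_\Delta$ corresponding to $h_1$ or $h_2$. In that case $N=W\oplus W'$, with $W'$ irreducible and not isomorphic to any $U_h$. Moreover $T=1$ on $W$ and $T=-1$ on $W'$.
\end{prop}

\begin{proof}
Let $\cX$ be the transitive $G$-set of two-element subsets of blocks, which we call \emph{pairs}. Write $X^c$ for the complement of $X$ in its block, and put $y_X=\sum_{x\in X}x-\sum_{x\in X^c}x$. These vectors span $Y$, and
\begin{equation}\label{star}
\sum_{X\ni x}y_X=4x-\sum_{x'\in\Delta_i}x'\qquad(x\in\Delta_i).
\end{equation}
The group $K$ acts on $y_X$ by a character $\lambda_X$. The three partitions of a block give three different characters.

Call the pairs $\Delta_i\cap\Omega_\infty$ and $\Delta_i\cap\Omega_0$ \emph{short}, and the others \emph{long}. Short pairs have $\lambda_X(\tau)=1$ and form two $\sigma$-orbits of length $k$. Long pairs have $\tau X=X^c$ and form two $\sigma$-orbits of length $2k$.

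For an irreducible $U\subset Y$, write $X\equiv_UX'$ if $\pi_Uy_X=\pi_Uy_{X'}$. These projections are non-zero, so equivalent pairs have the same character. In particular they are both short or both long, and if distinct they lie in distinct blocks. All classes have the same size.

\emph{Step 1: $Y$ is multiplicity-free, and $\equiv_U$ determines $U$.} Let $\lambda$ be the character of a short pair. By Clifford's correspondence it suffices to consider the isotypic component $Y_\lambda$ under the stabilizer of $\lambda$. The pairs with character $\lambda$ are short, so a power of $\sigma$ permutes them transitively modulo complements. This power has simple spectrum on $Y_\lambda$, which gives the first claim. For the second, apply Lemma \ref{schur}(2) to the set of $\equiv_U$-classes of these pairs.

\emph{Step 2: if $U\subset N$, the classes have at most two elements.} Let $u$ be their size. The stabilizer in $\langle\sigma\rangle$ of a long class does not contain $\tau$, so it has odd order $w$. The class consists of one or two orbits of this stabilizer, so $u=w$ or $u=2w$. Likewise, the stabilizer of a short class has order $u$ or $2u$. Hence the subgroup of order $w$ fixes every class. By \eqref{star}, points in one of its orbits have the same projection to $U$. So $w=1$.

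\emph{Step 3: a cubic graph.} Suppose $N$ is reducible. By Steps 1 and 2, some $U\subset N$ has classes of size two. They define an involution $T$ of $\cX$ that commutes with $G$ and with complementation.

Join $i$ to $j$ once for each partition of $\Delta_i$ that $T$ sends to $\Delta_j$. This gives a cubic multigraph without loops, and $G$ is transitive on its arcs. The involution $T$ sends the short pairs of $\Delta_i$ to $\Delta_{i+k/2}$. It exchanges the two long orbits, since otherwise it would act on them as $\tau$. So the neighbors of $i$ are $i+k/2$ and $i\pm\delta$, for some $\delta$.

By arc-transitivity, the edges are all simple or all triple. Suppose they are triple. Then $T$, or its composite with complementation, sends the three pairs through each point to the three pairs through another point. This yields blocks of size two, so $N$ is irreducible by Proposition \ref{two}. Hence the edges are simple.

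The graph contains the $4$-cycle $0,\delta,\delta+k/2,k/2$. A connected arc-transitive cubic graph with a $4$-cycle is $K_4$, $K_{3,3}$ or the cube, and the cube is not circulant. So the components are $K_4$ or $K_{3,3}$.

\emph{Step 4: the two functions.} The components are blocks. They give $Q\circ h_\Delta\in\cH(f)$, with $Q$ a polynomial of degree $4$ or $6$. In the second case the bipartition lets us take $Q=q^2$ with $q$ cubic. The arcs form an irreducible plane cubic curve $\Gamma$, namely
\[
\frac{Q(x)-Q(y)}{x-y}=0\qquad\text{or}\qquad q(x)+q(y)=0.
\]
Write $h_\Delta=az^2+bz+c+b'z^{-1}+a'z^{-2}$, with fiber $z_1,\dots,z_4$ over $x$. The function $\nu=az_1z_2$ distinguishes the six pairs. The function $\mu=\nu+aa'/\nu=a(z_1z_2+z_3z_4)$ distinguishes the three partitions, that is, the arcs leaving $x$. The resolvent cubic equation reads
\begin{equation}\label{res}
x=c-\mu-\frac{bb'\mu-ab'^2-a'b^2}{\mu^2-4aa'}.
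\end{equation}
Thus $\Gamma$ is rational, with coordinate $\mu$. The point $\mu=\infty$ corresponds to the short pairs, so $y/x\to-1$ there. Since $\Gamma$ has three distinct points at infinity, it has a finite singular point.

In the quartic case, a singular point off the diagonal gives two critical points of $Q$ with equal value. Then $Q$ is decomposable and $\Gamma$ is reducible. So the singular point is on the diagonal, where $Q'=Q''=0$. Since $x^4$ also gives a reducible curve, we may normalize $Q=x^3(x-8)$.

In the other case, a singular point off the diagonal makes $q$ odd about its inflection point, and $\Gamma$ contains a line. So $q$ has a multiple root, which is not triple. We may normalize $q=x^2(x-18)$.

The curve $\Gamma$, its function $x$ and its marked point at infinity determine $h_\Delta$ up to $z\mapsto\kappa z^{\pm1}$. Indeed, the coordinate $\mu$ is fixed by requiring that $x+\mu$ be finite at the marked point and that the other two poles be opposite. Then \eqref{res} determines $c$, $aa'$, $bb'$ and $ab'^2+a'b^2$, and these determine $h_\Delta$ up to the stated substitutions.

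For $h_1$ and $h_2$, formula \eqref{res} gives, respectively,
\begin{align*}
x&=\frac{(2-\mu)(\mu^2+12)}{\mu^2+4},& x-8&=-\frac{(\mu+2)^3}{\mu^2+4},\\
x&=\frac{(6-\mu)(\mu^2+36)}{\mu^2+12},& x-18&=-\frac{\mu(\mu+6)^2}{\mu^2+12}.
\end{align*}
Hence $x^3(x-8)$ is even in $\mu$ in the first case, and $x^2(x-18)$ is odd in the second. So $\mu\mapsto(x(\mu),x(-\mu))$ parametrizes $\Gamma$, with the required marked point. Therefore $Q\circ h_\Delta$ is of type (E2).

\emph{Step 5: the converse.} Let $f$ be a polynomial in $f_{16}$ or $f_{24}$. The function $h_i$ is indecomposable, since its resolvent is irreducible. By the last formulas, $t$ is an even function of $\nu$. So $\nu\mapsto-\nu$ is an involution $T$ of $\cX$, commuting with $G$ and with complementation, whose graph has simple edges. Let $Y^\pm$ be its eigenspaces in $Y$. As $T$ fixes $\nu=\infty$, it permutes the pairs $\Delta_i\cap\Omega_\infty$, and so $v\in Y^+$.

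There are no blocks of size two. Otherwise the corresponding involution would preserve the system $\{\Delta_i\}$ by Lemma \ref{blocks}(2), and shift it by $k/2$. It would agree with $T$, up to complementation, on one short pair and hence on all pairs. The edges would then be triple.

It follows that $\sigma$ has order less than $n$ on every $V_h$. On the other hand, $T$ exchanges the long orbits, so $\sigma$ has the eigenvalue $e^{2\pi i/n}$ on both $Y^+$ and $Y^-$. Hence this eigenvalue occurs in both $N\cap Y^+$ and $N\cap Y^-$.

By Step 1, $N$ is the sum of these two modules. By Step 2, the classes of any irreducible submodule of $N\cap Y^+$ are $\{X,TX\}$, and those for $N\cap Y^-$ are $\{X,TX^c\}$. By Step 1 again, both modules are irreducible. The first is $W$. The second is $W'$, and the eigenvalue above distinguishes it from every $U_h$.
\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}

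\begin{proof}[Proof of Theorem \ref{A}]
If there is no exceptional factor, choose any minimal block system. Then $N=W$ by Proposition \ref{two}, \ref{large} or \ref{sporadic}. If there is one, choose the system given by it in case (E1), or by $h_1$ or $h_2$ in case (E2). The last two propositions give $N=W\oplus W'$, with both summands irreducible.

By induction on the degree of the outer factor, $\sum V_h=\sum U_h$. The $U_h$ are irreducible and pairwise non-isomorphic by Proposition \ref{two}, and $W$ occurs only once in $V$ by Lemma \ref{W}. In case (E1), $K$ acts trivially on every $U_h$ but not on $W'$. In case (E2), $W'\not\cong U_h$ by Proposition \ref{sporadic}. Lemma \ref{solutions} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By taking residues, $g_0$ contributes nothing to the moments. So we may assume $f=L$. By Lemma \ref{W} and Theorem \ref{A}, the solutions form the space
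\[
\sum_h\pi_{U_h}\cL=\sum_h\C[h],
\]
together with the non-zero direct summand $\pi_{W'}\cL$ in the exceptional case.

In case (E1), $\pi_{W'}\cL=Z(h_0)$ by Proposition \ref{large}. In case (E2), $Z(h_0)=\C[h_i]+\pi_{Y^-}\cL$. This space contains $\pi_{W'}\cL$, and it is annihilated by $\pi_W$. This proves (1) and (2).

Now let $f$ be real on the unit circle, and take $t$ large and real. The map $\omega(z)=1/\bar z$ permutes $\Omega$. It normalizes $G$, inverts $\sigma$ and exchanges the two cycles. So $D=\langle\sigma,\omega\rangle$ is a regular dihedral group, and $\omega v=-v$. By Lemma \ref{blocks}(2), $\omega$ preserves every block system. Hence $\overline{h(1/\bar z)}$ is an affine function of $h$ for each $h\in\cH(f)$, and $h$ can be normalized to be real on the circle.

Suppose there is an exceptional factor, and take the minimal block $\Delta_0$ associated with it. Its stabilizer $D_0$ in $D$ is dihedral and acts regularly on $\Delta_0$.

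In case (E1), $D_0$ normalizes $H$ and preserves the line spanned by the cycle $v$ of $h_\Delta$. It therefore preserves the proper $H$-submodule of $Y_0$ generated by that cycle. But a primitive group with a regular dihedral subgroup is $2$-transitive, by Wielandt's theorem \cite[Th.~25.6]{W}. Applied to $HD_0$, this gives a contradiction.

In case (E2), $D$ preserves $W$, hence the relation $\equiv_W$ and the cubic graph. The group $D_0$ is the regular Klein group on $\Delta_0$. It fixes the three partitions of $\Delta_0$, and so the three neighbors of $0$. But a reflection in $D_0$ acts on $\Z/k$ as $i\mapsto-i$, and exchanges the distinct neighbors $\delta$ and $-\delta$. This contradiction proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Write $V\otimes\C=\bigoplus M_j$, where $M_j$ consists of the chains with $C=C_{[j]}$. An equivariant matrix is a function on the set of components of $f(z)=f(w)$. Decompose such functions under the action of the $d$-th roots of unity on $z$ and $w$. This shows that $\dim\operatorname{Hom}_G(M_j,M_{j'})$ is the number of components $\Gamma$ of $L(x)=L(y)$ on which $x^jy^{-j'}$ is a $d$-th power. The diagonal counts exactly when $j=j'$.

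Let $\Gamma$ be a non-diagonal component that counts. Put $n'=n/\gcd(n,m)$ and $m'=m/\gcd(n,m)$. We compare orders at the points of $\Gamma$ over $t=\infty$.
\begin{itemize}
\item At a point over $(\infty,\infty)$ or $(0,0)$, the functions $x$ and $y$ have the same order $\mp1$. So $j=j'$ in $\Z/d$.
\item At a point over $(\infty,0)$ they have orders $-m'$ and $n'$. So $jm'+j'n'=0$.
\item At a point over $(0,\infty)$ we get in the same way $jn'+j'm'=0$.
\end{itemize}

View $\Gamma$ as an invariant graph on a fiber of $L$. It has edges joining the two cycles at infinity, since otherwise its connected components would be blocks inside the cycles. If it also has an edge inside a cycle, then $j=j'$ and $\ell j=0$.

If it has no such edge, the classes of vertices joined by paths of even length are blocks inside the cycles, hence singletons. Then $\Gamma$ is the graph of an involution $y=\kappa_0/x$. In this case $\ell=2$ and $j'=-j$.

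Consequently, if $\ell j\neq0$, then $M_j$ is irreducible. It is a constituent of no other $M_{j'}$, except that $\iota_*$ identifies $M_{-j}$ with $M_j$ when $f$ has a symmetry $\iota$. By analytic continuation, the condition $\int_Cg\equiv0$ splits into (1) and one condition for each of these isotypic components. The group algebra of $G$ acts on $M_j$ as the full matrix algebra, so that condition is the one stated in (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} A. \'Alvarez, J.L. Bravo, C. Christopher, \emph{On the trigonometric moment problem}, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1108.0172.
\bibitem{ABCM} A. \'Alvarez, J.L. Bravo, C. Christopher, P. Marde\v si\'c, \emph{Infinitesimal center problem on zero cycles and the composition conjecture}, arXiv:2006.07600.
\bibitem{ABM1} A. \'Alvarez, J.L. Bravo, P. Marde\v si\'c, \emph{Vanishing Abelian integrals on zero-dimensional cycles}, arXiv:1101.1777.
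\bibitem{ABM2} A. \'Alvarez, J.L. Bravo, P. Marde\v si\'c, \emph{Inductive solution of the tangential center problem on zero-cycles}, arXiv:1202.5896.
\bibitem{BKN} A. Behajaina, J. K\"onig, D. Neftin, \emph{Monodromy groups of polynomials of composition length 2}, arXiv:2603.27609.
\bibitem{Be} G.W. Bell, \emph{On the cohomology of the finite special linear groups I, II}, J. Algebra 54 (1978).
\bibitem{CM} C. Christopher, P. Marde\v si\'c, \emph{Monodromy and tangential center problems}, arXiv:0803.2110.
\bibitem{GP} L. Gavrilov, F. Pakovich, \emph{Moments on Riemann surfaces and hyperelliptic Abelian integrals}, arXiv:1107.3029.
\bibitem{JP} W. Jones, B. Parshall, \emph{On the 1-cohomology of finite groups of Lie type}, Proceedings of the Conference on Finite Groups, Academic Press, 1976.
\bibitem{M} P. M\"uller, \emph{Permutation groups with a cyclic two-orbits subgroup and monodromy groups of Laurent polynomials}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 369--438; earlier version arXiv:math/0110060.
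\bibitem{Mu} M. Muzychuk, \emph{The structure of rational Schur rings over cyclic groups}, European J. Combin. 14 (1993).
\bibitem{MP} M. Muzychuk, I. Ponomarenko, \emph{Finding a cycle base of a permutation group}, arXiv:1702.05292.
\bibitem{P} F. Pakovich, \emph{On rational functions orthogonal to all powers of a given rational function on a curve}, arXiv:0910.2105.
\bibitem{PM} F. Pakovich, M. Muzychuk, \emph{Solution of the polynomial moment problem}, Proc. London Math. Soc. 99 (2009); arXiv:0710.4085.
\bibitem{PPZ} F. Pakovich, C. Pech, A. Zvonkin, \emph{Laurent polynomial moment problem: a case study}, arXiv:0910.2691.
\bibitem{W} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.
\end{thebibliography}

\end{document}
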